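\documentclass[10pt,reqno,oneside]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\e}{\epsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Sharp analyticity and Gevrey radii in the Mach limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much of the initial radius of analyticity, or Gevrey radius, survives uniformly in the Mach number for the non-isentropic Euler equations in $\R^3$. In every non-analytic Gevrey class, the optimal radius is the initial one multiplied by the ratio of the smallest to the largest sound speed. The same number is the threshold for the convergence to the incompressible flow. In the analytic class this formula holds to leading order for small radii, but it is false in general. We prove instead that no analyticity is lost in the Grauert tubes of the acoustic metric. The equation of state is only assumed to be real-analytic.
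\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

When the Mach number $\e$ is small, a compressible flow consists of a slow incompressible motion and of sound waves traveling at a speed of order $1/\e$. To justify the limit $\e\to0$, one needs bounds which do not depend on $\e$, and then one has to show that the sound disappears. In analytic and Gevrey spaces the strength of both statements is measured by a radius. The purpose of this paper is to find out how large that radius can be when the entropy is not constant and the data are not prepared.

We first recall the earlier results. In Sobolev spaces, isentropic flows and prepared data were treated in \cite{KM,Sc,U}. For non-isentropic flows with general data, the uniform bounds and the local convergence are due to M\'etivier and Schochet \cite{MS}, and to Alazard \cite{A} in the presence of a boundary. Persistence of analyticity for problems without a singular parameter goes back to \cite{BB,AM}; see \cite{KV} for a bound on the radius in terms of the velocity gradient. Jang, Kukavica, and Li \cite{JKL1} obtained the first analytic and Gevrey bounds for the non-isentropic system which are uniform in $\e$, and they treated exterior domains in \cite{JKL2}. They assume that the coefficients are products of entire functions. For data of radius $\tau_0$, the radius in \cite{JKL1} is an unspecified small fraction of $\tau_0$, which depends on the size of the data and does not improve on short time intervals. Li and Tan \cite{LT} showed that no such initial drop occurs for isentropic flows.

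We prove that for non-isentropic flows the drop is real, and we compute it. Let $c_-$ and $c_+$ be the infimum and the supremum of the initial sound speed $c_0$. In any Gevrey class of index $s>1$, and for every initial entropy, the optimal uniform radius is
\begin{equation}\label{formula}
\tau_0\,\frac{c_-}{c_+}.
\end{equation}
Below this value the solutions are uniformly bounded and the Mach limit holds. Above it, generic data produce solutions which are unbounded even locally in space and after integration in time. The reason is refraction: a wave which moves from a region of fast sound to a region of slow sound keeps its temporal frequency, and so its wavelength contracts, within a time of order $\e$. If lengths are measured in the acoustic metric $c_0^{-2}dx^2$, there is no drop.

The analytic class is exceptional. There \eqref{formula} is still an upper bound, and it is correct up to $O(\tau_0^3)$, but we give an example showing that no positive lower bound in terms of $\tau_0$ and $c_\pm$ alone is possible. The statement in the acoustic metric does survive: if the data are holomorphic in a Grauert tube of that metric, then the solutions are uniformly holomorphic in every smaller Grauert tube, for a time independent of $\e$. We do not obtain a closed formula for the optimal flat strip when $s=1$.

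As in \cite{JKL1}, which builds on \cite{MS,A}, we perform energy estimates on the powers of $\e\partial_t$, transport a modified vorticity, and recover the other derivatives from a div-curl system. The difficulty is that no fixed factor per derivative may be lost in this process. For $s>1$, we attach the local sound speed to each spatial derivative and use weights for which all lower order terms are negligible. For $s=1$ these terms are not negligible, and we work in the complex domain. There we combine a weighted estimate for holomorphic functions with continuation across noncharacteristic hypersurfaces, an idea due to Zerner \cite{Z} (see \cite{T} for nonlinear equations). Grauert tubes were constructed in \cite{GS,LS}, and their relation to linear waves was discovered by Boutet de Monvel \cite{Bo}.

Section~\ref{sec2} contains the equations and Section~\ref{sec3} the statements. The product and chain rules are proven in Section~\ref{sec4} and the Gevrey a~priori estimate in Section~\ref{sec5}. Sections~\ref{sec6} and~\ref{sec7} deal with the analytic case. We pass to the limit in Section~\ref{sec8} and prove optimality in Section~\ref{sec9}.

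\section{Set-up}\label{sec2}

After rescaling by the Mach number $\e\in(0,1]$, the Euler equations in $\R^3$ read
\[
\partial_t\rho+\dive(\rho v)=0,\qquad
\rho(\partial_tv+v\cdot\nabla v)+\e^{-2}\nabla P=0,\qquad
\partial_tS+v\cdot\nabla S=0,
\]
with an equation of state $\rho=\rho(P,S)$.

\subsection{Reformulation}
Let $P=\bar Pe^{\e p}$, $u=(p,v)$, and $U=(u,S)$. As in \cite{MS,JKL1}, the system becomes
\begin{equation}\label{sys}
E(\partial_tu+v\cdot\nabla u)+\frac1\e Lu=0,\qquad \partial_tS+v\cdot\nabla S=0,
\end{equation}
where
\[
E=\begin{pmatrix}a(S,\e p)&0\\0&r(S,\e p)I_3\end{pmatrix},\qquad
L=\begin{pmatrix}0&\dive\\ \nabla&0\end{pmatrix},
\]
with $a=P\partial_P\rho/\rho$ and $r=\rho/P$. We assume only that $a$ and $r$ are positive and real-analytic on $\R^2$. We fix a neighborhood $\mathcal V\subset\CC^2$ of $\R^2$ in which they are holomorphic and have no zeros. All constants may depend on $a$ and $r$. For the ideal gas $P=\rho^\gamma e^S$ we have $a=1/\gamma$ and $r=(\bar Pe^{\e p})^{1/\gamma-1}e^{-S/\gamma}$, so that $\mathcal V=\CC^2$ is allowed.

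A bar denotes evaluation at $(S,0)$, as in $\bar r=r(S,0)$. The sound speed is
\[
c=(\bar a\bar r)^{-1/2}.
\]
It is transported by $v$, so its range does not depend on time. We write $a_0,r_0,E_0,c_0$ for the values at $(S_0,0)$, and $c_-=\inf_{\R^3}c_0$, $c_+=\sup_{\R^3}c_0$. The norm of $L^2(\R^3)$ is denoted by $\|\cdot\|$.

\begin{Remark}[Sobolev bounds]\label{R1}
By \cite[Theorem~1.1]{MS}, for data in a bounded subset of $H^5$ there are $T_0,M_1>0$ such that, for every $\e\in(0,1]$, the solution exists on $[0,T_0]$ and satisfies
\begin{equation}\label{H5}
\|U(t)\|_{H^5}\le M_1.
\end{equation}
If the data belong to all the spaces $H^m$, then so do the solution and its time derivatives, as long as \eqref{H5} holds. We denote by $C_*$ constants which depend only on $M_1$.
\end{Remark}

\subsection{The differentiated equations}
Set $D=\e\partial_t$, which is the derivative in the fast time $\theta=t/\e$. Then \eqref{sys} is
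\begin{equation}\label{fast}
Du=-E^{-1}Lu-\e v\cdot\nabla u,\qquad DS=-\e v\cdot\nabla S.
\end{equation}
By a \emph{first order expression} we mean a function $f=\sum_{l=0}^3G_l(U,\e)\partial_lU$, where $\partial_0=D$ and the $G_l$ are real-analytic. Only finitely many fixed expressions occur below. They satisfy $\|f\|_{L^\infty}\le C_*\|\nabla U\|_{L^\infty}$ by \eqref{fast}. Note that $\partial_tE$ is a first order expression, since $\partial_t(S,\e p)=(-v\cdot\nabla S,Dp)$.

Apply $D^m$ to the first equation in \eqref{sys}. As $L$ is skew-adjoint, we get
\begin{equation}\label{energy}
\Bigl|\frac d{dt}\|E^{1/2}D^mu\|\Bigr|\le C_*\|\nabla U\|_{L^\infty}\|D^mu\|+C_*\|F_m\|,
\end{equation}
where
\[
F_m=\sum_{i=1}^m\binom mi\Bigl(D^{i-1}\partial_tE\;D^{m+1-i}u+\sum_{l=1}^3D^i(Ev_l)\,D^{m-i}\partial_lu\Bigr).
\]
Next, $g=\e^{-1}(1-\bar r/r)$ is real-analytic in $(U,\e)$, and $(\partial_t+v\cdot\nabla)(\bar rv)=(g-\e^{-1})\nabla p$. Hence the modified vorticity $\omega=\curl(\bar rv)$ solves
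\begin{equation}\label{vort}
\partial_t\omega+v\cdot\nabla\omega=\nabla g\times\nabla p-\sum_{l=1}^3\nabla v_l\times\partial_l(\bar rv).
\end{equation}
The right side is a sum of products of two first order expressions.

\section{The main results}\label{sec3}

Fix a Gevrey index $s\ge1$. Let $\nabla^mf$ be the tensor of all derivatives of order $m$, with its Euclidean norm, so that $\|\nabla^mf\|=\||\xi|^m\hat f\|$. Define
\[
\|f\|_{X_\tau}=\sum_{m=0}^\infty\frac{\tau^m}{m!^s}\|\nabla^mf\|,
\]
and let $X_\tau(B)$ be the same norm with $L^2(B)$ in place of $L^2(\R^3)$. This is the rotation invariant version of the norm in \cite{JKL1}. The classes are the same, and the radii differ by at most a factor $\sqrt3$. For $s=1$, the elements of $X_\tau$ extend to holomorphic functions of $z=x+iy$ which are square integrable in the strip $|y|<\tau$. Conversely, by Plancherel's theorem, the $L^2$ norm over this strip controls the $X_\delta$ norm for $\delta<\tau$.

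Let $S_0\in X_{\tau_0}$. The \emph{optimal uniform radius} $\delta_*=\delta_*(S_0,\tau_0)$ is the supremum of all $\delta$ with the following property: for every $M_0$ there are $T,\e_0,M>0$ such that the solutions with data $(u_0,S_0)$, where $\|u_0\|_{X_{\tau_0}}\le M_0$, satisfy
\[
\|U(t)\|_{X_\delta}\le M,\qquad t\in[0,T],\quad 0<\e\le\e_0.
\]
For $s=1$ we also set
\begin{equation}\label{delta0}
\delta_0=\sup_\tau\ \tau\,\frac{\inf_{|y|<\tau}|c_0(x+iy)|}{\sup_{|y|<\tau}|c_0(x+iy)|}.
\end{equation}
Here $\tau$ ranges over the numbers in $(0,\tau_0)$ for which $(S_0,0)$ maps the strip $|y|<\tau$ into a compact subset of $\mathcal V$. All small $\tau$ qualify, so $\delta_0>0$. If $S_0=0$, then $\delta_0=\tau_0$.

\begin{Theorem}\label{T1}
Let $S_0\in X_{\tau_0}$.
\begin{enumerate}
\item[(i)] If $s>1$, then $\delta_*=\tau_0c_-/c_+$.
\item[(ii)] If $s=1$, then $\delta_0\le\delta_*\le\tau_0c_-/c_+$. For a fixed $S_0$ we have $\delta_*=\tau_0c_-/c_++O(\tau_0^3)$ as $\tau_0\to0$.
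\item[(iii)] Let $s=1$, and consider the ideal gas with $S_0=2\gamma\eta\,e^{-|x|^2/b^2}$, where $\eta,b>0$. Then $c_-/c_+=e^{-\eta}$, and
\begin{equation}\label{example}
\delta_*\le\int_0^{\tau_0}\exp\bigl(-\eta e^{y^2/b^2}\bigr)\,dy<\tau_0\frac{c_-}{c_+}.
\end{equation}
\end{enumerate}
\end{Theorem}

The integral in \eqref{example} tends to zero with $b$, and it remains bounded as $\tau_0\to\infty$. It also shows that the error $O(\tau_0^3)$ in (ii) cannot be improved.

The lower bounds follow from two more precise theorems, in which all the data may depend on $\e$. The first one uses the norm
\[
\|U(t)\|_{G(\sigma)}=\sum_{m=0}^\infty\frac{\sigma^m}{m!^s}\|c(t)^m\nabla^mU(t)\|,
\]
and it holds on every time interval on which the Sobolev norm is bounded.

\begin{Theorem}\label{T2}
Let $s\ge1$, $\kappa\in(0,1)$, and $\sigma_0,M_0,M_1,T>0$. There exist $\e_0,\sigma_*,M>0$, with
\[
\sigma_*=\kappa\sigma_0\quad\text{if } s>1,
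\]
such that every solution with $\e\le\e_0$ and $\|U_0\|_{G(\sigma_0)}\le M_0$ which obeys \eqref{H5} on $[0,T]$ satisfies
\[
\|U(t)\|_{G(\sigma(t))}\le M,\qquad
\sigma(t)=\sigma_*\exp\Bigl(-C_*\int_0^t\|\nabla U\|_{L^\infty}\,dt'\Bigr),\qquad t\in[0,T].
\]
\end{Theorem}

For the analytic case, fix $\sigma>0$ and $A\ge1$. A \emph{gauge} is a continuous function $\phi$ on $\CC^3$ with $|y|/A\le\phi\le A|y|$, which is $C^2$ in $\{0<\phi<\sigma\}$ and satisfies there
\[
y\cdot\nabla_y\phi\ge|y|/A,\qquad |\nabla\phi|+|y|\,|\nabla^2\phi|\le A.
\]
We write $n_\phi=\nabla_x\phi-i\nabla_y\phi$. The dot product on $\CC^3$ is bilinear.

\begin{Theorem}\label{T3}
Let $\phi_1\le\phi_2$ be gauges. Assume that $U_0$ extends holomorphically to $\{\phi_1<\sigma\}$, that its $L^2$ norm over this set is at most $M_0$, and that $(S_0,0)$ maps this set into a compact set $\mathcal K\subset\mathcal V$. Suppose that
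\begin{equation}\label{eik}
|c_0^2\,n_{\phi_1}\cdot n_{\phi_1}|\le1\ \text{ in }\{0<\phi_1<\sigma\},\qquad
|c_0^2\,n_{\phi_2}\cdot n_{\phi_2}|\ge1\ \text{ in }\{0<\phi_2<\sigma\}.
\end{equation}
Then for every $\sigma'<\sigma$ there are $T,\e_0,M>0$, depending only on $\sigma,\sigma',A,M_0,\mathcal K$, such that $U(t)$ extends holomorphically to $\{\phi_2<\sigma'\}$ and
\[
\|U(t)\|_{L^2(\{\phi_2<\sigma'\})}\le M,\qquad t\in[0,T],\quad0<\e\le\e_0.
\]
In particular, if a gauge $\phi$ solves $c_0^2\,n_\phi\cdot n_\phi=-1$, then one may take $\phi_1=\phi_2=\phi$, and the radius does not drop.
\end{Theorem}

\begin{Remark}[Grauert tubes]\label{R2}
For analytic $S_0$ and small $\sigma$, a gauge solving $c_0^2\,n_\phi\cdot n_\phi=-1$ always exists. It is the Grauert tube function of \cite{GS,LS}. Indeed, let $q(x,x')$ be the squared distance in the metric $c_0^{-2}dx^2$. Since $\log c_0$ is bounded and holomorphic in a strip, the inverse function theorem for the exponential map shows that $q$ is bounded and holomorphic in a uniform complex neighborhood of the diagonal. It is symmetric and satisfies $c_0(z)^2\,\nabla_zq\cdot\nabla_zq=4q$. Therefore
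\begin{equation}\label{grauert}
\phi(z)^2=-\tfrac14q(z,\bar z)=\frac{|y|^2}{c_0(x)^2}+O(|y|^4)
\end{equation}
defines the required function for small $|y|$, uniformly in $x$. Its values outside $\{\phi<\sigma\}$ play no role.
\end{Remark}

The limit system is
\begin{equation}\label{inc}
r(S,0)(\partial_tv+v\cdot\nabla v)+\nabla\pi=0,\qquad\dive v=0,\qquad\partial_tS+v\cdot\nabla S=0.
\end{equation}
The next two theorems show that, for $s>1$, the number \eqref{formula} is also the threshold for the convergence.

\begin{Theorem}\label{T4}
Assume that $U_0^\e$ is bounded in $X_{\tau_0}$, that $(v_0^\e,S_0^\e)\to(v_0,S_0)$ in $H^3$, and that
\[
|S_0^\e(x)|\le C|x|^{-1-\iota},\qquad|\nabla S_0^\e(x)|\le C|x|^{-2-\iota}
\]
for some $C,\iota>0$. Let $\delta<\tau_0c_-/c_+$ if $s>1$, and $\delta<\delta_0$ if $s=1$. Then there is $T>0$ such that
\[
(p^\e,v^\e,S^\e)\to(0,v^{\rm inc},S^{\rm inc})\quad\text{in }L^q(0,T;X_\delta(B))
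\]
for every ball $B$ and every $q<\infty$. Here $(v^{\rm inc},S^{\rm inc})\in L^\infty(0,T;X_\delta)$ solves \eqref{inc} with the data $(w_0,S_0)$, where $\dive w_0=0$ and $\curl(r_0w_0)=\curl(r_0v_0)$.
\end{Theorem}

The restriction to balls is necessary; see Remark~\ref{R3}.

\begin{Theorem}\label{T5}
Let $s\ge1$, $S_0\in X_{\tau_0}$, and $\delta>\tau_0c_-/c_+$. There is a ball $B$ such that, for all $u_0$ in a residual subset of the closed unit ball of $X_{\tau_0}$, the solutions with the data $(u_0,S_0)$ satisfy
\[
\limsup_{\e\to0}\int_0^T\|u^\e(t)\|_{X_\delta(B)}\,dt=\infty\qquad\text{for every }T\in(0,T_0].
\]
\end{Theorem}

Theorem~\ref{T2} rests on the following a~priori estimate. Given $1\le\Lambda\le\nu_6\le\nu_7\le\cdots$, put
\begin{equation}\label{weights}
B_m=\frac{m!\,\mu_m}{(m+1)^4},\qquad\text{where }\mu_m=1\text{ for }m\le5\text{ and }\mu_m=\nu_6\cdots\nu_m\text{ for }m\ge6.
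\end{equation}

\begin{Lemma}\label{L1}
Let $\kappa\in[1/2,1)$ and $M_1,M_2,\beta>0$. There exist $\e_0,\Lambda,K$, depending only on these numbers, with the following property. Suppose that $\e\le\e_0$, that \eqref{H5} holds on $[0,T]$, and that
\begin{equation}\label{data}
\|(c_0/\kappa)^m\nabla^mU_0\|\le M_2B_m,\qquad m\ge0,
\end{equation}
for some weights of the form \eqref{weights}. Then, for $m\ge0$ and $t\in[0,T]$,
\[
\|(\kappa c)^m\nabla^mU(t)\|\le KB_me^{(m-5)_+\Gamma(t)},\qquad\Gamma(t)=\beta t+C_*\int_0^t\|\nabla U\|_{L^\infty}\,dt'.
\]
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{T2} given Lemma~\ref{L1}]
We may assume $\kappa\ge1/2$. Define $\beta$ by $e^{-\beta T}=\kappa$, and let
\[
\nu_j=\max\Bigl\{\Lambda,\frac{j^{s-1}}{\kappa^2\sigma_0}\Bigr\}.
\]
The left side of \eqref{data} is at most $M_0m!^s(\kappa\sigma_0)^{-m}$. Thus \eqref{data} holds with a constant $M_2$ which does not depend on $\Lambda$, and we may then take $\Lambda$ from Lemma~\ref{L1}. If $s>1$, then $\nu_j=j^{s-1}/(\kappa^2\sigma_0)$ for all large $j$, whence $B_m\le Cm!^s(\kappa^2\sigma_0)^{-m}$. Summing in $m$, we obtain the assertion with $\sigma_*=\kappa^5\sigma_0$, and it remains to replace $\kappa$ by $\kappa^{1/5}$. If $s=1$, then $\nu_j$ is constant, and we obtain the assertion with $\sigma_*=\kappa^3/\nu_6$.
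\end{proof}

\section{Product and chain rules}\label{sec4}

In this section and the next, $\lambda$ is either $\kappa$ or $1/\kappa$. Set
\[
Z_{j,k}f=(\lambda c)^j\,\nabla^jD^kf,\qquad|f|_m=\max_{j+k=m}\|Z_{j,k}f\|,\qquad|f|_{m,\infty}=\max_{j+k=m}\|Z_{j,k}f\|_{L^\infty}.
\]
We write $Z^{(m)}$ for any $Z_{j,k}$ with $j+k=m$. The factor $(\lambda c)^j$ is not differentiated, so these operators obey the usual Leibniz and chain rules. Since $c^{-1}$, $c$, $\nabla c$, and $\nabla^2c$ are bounded, the embedding $H^2\subset L^\infty$ gives
\begin{equation}\label{sob}
|f|_{j,\infty}\le C_*\sum_{l=0}^2(j+1)^{2-l}|f|_{j+l}.
\end{equation}
By \eqref{H5} and \eqref{fast}, we have $|U|_j\le C_*$ for $j\le5$. Below, $C$ depends on $M_1$ and $\kappa$, while $Q$ may also depend on $K$. Neither depends on $m$, $\e$, or the weights.

\begin{Lemma}\label{L2}
Let $m\ge6$, and assume that at a given time we have \eqref{H5} and
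\begin{equation}\label{ind}
|U|_j\le KB_j,\qquad0\le j<m.
\end{equation}
Let $f=\sum_lG_l\partial_lU$ and $\tilde f$ be first order expressions. If $\Lambda$ is large enough, depending only on $K$ and $M_1$, then
\begin{equation}\label{chain}
\Bigl\|Z^{(m-1)}f-\sum_lG_lZ^{(m-1)}\partial_lU\Bigr\|\le\frac Q\Lambda B_m
\end{equation}
and
\begin{equation}\label{prod}
\sum_{i=1}^m\binom mi\bigl\||Z^{(i-1)}f|\,|Z^{(m-i)}\tilde f|\bigr\|\le C_*m\|\nabla U\|_{L^\infty}|U|_m+\frac Q\Lambda mB_m.
\end{equation}
\end{Lemma}

\begin{proof}
Write $\mu_j=\tilde\mu_{(j-5)_+}$. The monotonicity of $\nu_j$ implies
\begin{equation}\label{logc}
\tilde\mu_i\tilde\mu_j\le\tilde\mu_{i+j},\qquad\tilde\mu_i\le\Lambda^{-j}\tilde\mu_{i+j}.
\end{equation}
By \eqref{sob} and \eqref{ind}, we have $|U|_{j,\infty}\le C_*Kj!(j+1)^{-2}\mu_{j+2}$ whenever $j+2<m$.

Proof of \eqref{chain}: The expansion of $Z^{(m-1)}(G_l\partial_lU)$ has one term for each partition of the $m$ derivatives, including $\partial_l$, into $q$ blocks. Its coefficient is a derivative of $G_l$ of order $q-1$, which is bounded by $C_*^qq!$. The term with $q=1$ is the one subtracted in \eqref{chain}.

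For $q\ge2$, let $j_1,\dots,j_q$ be the sizes of the blocks, with $j_1$ the largest. We estimate the corresponding factor in $L^2$ and the others in $L^\infty$. This is allowed since $j_1<m$ and $j_i+2\le m/2+2<m$ for $i\ge2$. The terms with $q$ blocks contribute at most
\begin{equation}\label{blocks}
(C_*K)^q\,q\,m!\sum(j_1+1)^{-4}\mu_{j_1}\prod_{i=2}^q(j_i+1)^{-2}\mu_{j_i+2},
\end{equation}
where the sum is over $j_1+\dots+j_q=m$ with $j_1\ge j_i\ge1$. We claim that
\[
J:=(j_1-5)_++\sum_{i\ge2}(j_i-3)_+\le m-5-\max\{1,q-5\}.
\]
If $j_1\ge5$, then $J\le m-5-(q-1)$. If $j_1\le4$, then $J$ is the number of indices $i\ge2$ with $j_i=4$. In this case, either $J=0$, and the claim follows from $m\ge\max\{6,q\}$, or $J\ge1$, and it follows from $m\ge q+3(J+1)$.

We now use \eqref{logc}, $j_1\ge m/q$, and $\sum_{j\ge1}(j+1)^{-2}<1$. They show that \eqref{blocks} is at most $(C_*K)^q\Lambda^{-\max\{1,q-5\}}B_m$, with a larger $C_*$. For $\Lambda\ge2C_*K$, the sum over $q\ge2$ gives \eqref{chain}.

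Proof of \eqref{prod}: By \eqref{chain}, we have $|f|_{m-1}\le C_*|U|_m+Q\Lambda^{-1}B_m$, and likewise for $\tilde f$. This bounds the terms $i=1$ and $i=m$. Applying \eqref{chain} at the lower orders, and \eqref{H5} when $n\le5$, we also get
\[
|f|_{n-1}+|\tilde f|_{n-1}\le QB_n,\qquad1\le n<m.
\]
For $2\le i\le m-1$, put $i'=m+1-i$ and bound $\binom mi$ by $\binom{m+1}i$. By symmetry we may assume $i\le i'$, and then $i+2<m$. Using \eqref{sob}, we find that the $i$-th term is at most
\[
Q\,(m+1)!\,(i+1)^{-2}(m+1)^{-4}\mu_{i+2}\mu_{i'}.
\]
Moreover, $(i-3)_++(i'-5)_+\le m-6$. This is clear for $i'\ge5$, and it holds in the two remaining cases $(i,i')=(3,4)$ and $(4,4)$. Hence $\mu_{i+2}\mu_{i'}\le\mu_m/\Lambda$, and the sum over $i$ gives \eqref{prod}.
\end{proof}

\section{Estimates on the entropy and the velocity}\label{sec5}

\subsection{Exchanging time and space derivatives}
Define
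\[
\mathcal E_m=\|E^{1/2}D^mu\|+\|Z_{m-1,0}\,\omega\|+\|Z_{m,0}S\|.
\]

\begin{Lemma}\label{L3}
Under the assumptions of Lemma~\ref{L2}, and for $\e\le\e_0(\kappa,M_1)$, we have
\begin{align}
|U|_m&\le C_*\|Z_{m,0}U\|+Q\Lambda^{-1}B_m&&\text{if }\lambda=1/\kappa,\label{up}\\
|U|_m&\le C_*\mathcal E_m+Q\Lambda^{-1}B_m&&\text{if }\lambda=\kappa.\label{down}
\end{align}
\end{Lemma}

\begin{proof}
Let $\mathcal R$ denote any quantity whose absolute value, or $L^2$ norm, is at most $C\e|U|_m+Q\Lambda^{-1}B_m$. Put $e_k=\|\bar E^{1/2}Z_{m-k,k}u\|$. For $0\le k\le m-1$, let $Z=Z_{m-1-k,k}$ and
\[
w=(w_p,w_v)=\lambda c\,\bar E^{1/2}Zu.
\]
When $w$ is differentiated in $x$, the terms in which the derivative falls on a coefficient are bounded by $Cm|U|_{m-1}$, and thus they are of type $\mathcal R$. Hence $\|\nabla w\|=e_k+\mathcal R$. Since $c\sqrt{\bar r}=\bar a^{-1/2}$ and $c\sqrt{\bar a}=\bar r^{-1/2}$, we also have
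\[
Lw=\lambda\bar E^{-1/2}ZLu+\mathcal R=-\lambda\bar E^{1/2}ZDu+\mathcal R,
\]
where we used \eqref{fast}, \eqref{chain}, and $E-\bar E=O(\e)$. The identity $\|\nabla w\|^2=\|Lw\|^2+\|\curl w_v\|^2$ now yields
\begin{equation}\label{two}
\lambda e_{k+1}\le e_k+\mathcal R,\qquad e_k\le\lambda e_{k+1}+C_*\|Z\curl v\|+\mathcal R.
\end{equation}
Also, \eqref{fast} and \eqref{chain} give $Z_{m-k,k}S=\mathcal R$ for $k\ge1$. If $\lambda>1$, we iterate the first inequality in \eqref{two}. The errors form a geometric series, so $e_k\le e_0+\mathcal R$ for all $k\le m$. Absorbing $C\e|U|_m$, we get \eqref{up}.

Let $\lambda<1$. For $k\ge1$, apply \eqref{chain} to $Dv=-r^{-1}\nabla p-\e v\cdot\nabla v$ with the operator $Z_{m-k,k-1}$, and antisymmetrize. The pressure term cancels, and thus $Z\curl v=\mathcal R$. For $k=0$, apply \eqref{chain} to $\omega=\bar r\curl v+\partial_S\bar r\,\nabla S\times v$ to obtain $\|Z\curl v\|\le C_*\mathcal E_m+\mathcal R$. Iterating the second inequality in \eqref{two}, we get $e_k\le C_*\mathcal E_m+\mathcal R$ for all $k\le m$, and \eqref{down} follows.
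\end{proof}

\subsection{The energy estimate}

\begin{proof}[Proof of Lemma~\ref{L1}]
First let $t=0$ and $\lambda=1/\kappa$. Choose $K_1\ge C_*M_2+1$ so large that $|U|_j\le K_1B_j$ for $j\le5$, and then take $\Lambda$ large. By \eqref{data}, \eqref{up}, and induction,
\begin{equation}\label{init}
|U(0)|_m\le K_1B_m,\qquad m\ge0.
\end{equation}
From now on $\lambda=\kappa$. This decreases the norms, so \eqref{init} remains true.

The weights $B_m(t)=B_me^{(m-5)_+\Gamma(t)}$ have the form \eqref{weights}, with $\nu_je^{\Gamma(t)}$ in place of $\nu_j$. We prove by induction that $|U(t)|_m\le KB_m(t)$ on $[0,T]$, for a suitable $K\ge K_1$. This holds for $m\le5$ if $K$ is large. Let $m\ge6$, and assume the bound at all lower orders.

The factor $c$ commutes with $\partial_t+v\cdot\nabla$. Therefore, by the Leibniz rule and \eqref{vort}, the $L^2$ norms of $(\partial_t+v\cdot\nabla)Z_{m,0}S$ and $(\partial_t+v\cdot\nabla)Z_{m-1,0}\,\omega$ are bounded by $C_*$ times a fixed number of sums of the form \eqref{prod}. The same is true of $F_m$ in \eqref{energy}. Using \eqref{prod} and then \eqref{down}, we get
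\[
\frac d{dt}\mathcal E_m\le C_*'m\|\nabla U\|_{L^\infty}\mathcal E_m+\frac Q\Lambda mB_m(t),
\]
where $C_*'$ depends only on $M_1$. Take $6C_*'$ as the constant in the definition of $\Gamma$. Since $m-5\ge m/6$, the function $Y=\mathcal E_m/B_m(t)$ satisfies
\[
Y'\le m\Bigl(\frac Q\Lambda-\frac\beta6Y\Bigr).
\]
By \eqref{init} and \eqref{chain}, we have $Y(0)\le C_*K_1+Q/\Lambda$. Thus $Y\le C_*K_1+(1+6/\beta)Q/\Lambda$ on $[0,T]$, and \eqref{down} gives
\[
|U(t)|_m\le\Bigl(C_*K_1+\frac{(1+\beta^{-1})Q}\Lambda\Bigr)B_m(t).
\]
We choose first $K\ge C_*K_1+1$, and then $\Lambda\ge(1+\beta^{-1})Q$. Neither choice depends on $m$, and the induction is complete.
\end{proof}

\section{Estimates in complex domains}\label{sec6}

We now work with the variables $(\theta,z)\in\CC\times\CC^3$, and $\partial_0,\dots,\partial_3$ denote the complex derivatives. For a real function $\psi$, set $n_\psi=2(\partial_0\psi,\dots,\partial_3\psi)$. The characteristic determinant of \eqref{fast} at a covector $(\zeta_0,\zeta)\in\CC\times\CC^3$ is
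\begin{equation}\label{det}
\tilde\zeta_0^{\,3}\Bigl(\tilde\zeta_0^{\,2}-\frac{\zeta\cdot\zeta}{ar}\Bigr),\qquad\tilde\zeta_0=\zeta_0+\e v\cdot\zeta.
\end{equation}

Let $\psi\ge0$ be continuous on $\CC^4$. We call $\OO=\{\psi<\ell\}$ \emph{regular} if there is $b>0$ such that $\psi$ is $C^{1,1}$ in $\{\psi<\ell+b\}$, with first and second derivatives bounded by $1/b$, and $|\nabla\psi|\ge b$ where $|\psi-\ell|<b$. Such a set has a uniformly $C^{1,1}$ boundary. As the real dimension is eight, $H^5(\OO)$ is an algebra and $H^6(\OO)\subset W^{1,\infty}(\OO)$. The usual composition and commutator estimates hold in these spaces, uniformly for a given $b$.

\begin{Lemma}\label{L4}
Let $\OO=\{\psi<\ell\}$ be regular. Let $\PP=\sum_lA_l\partial_l+A_*$, where the coefficients are holomorphic, possibly rectangular, matrices with bounded derivatives up to order six. Let $0\le\chi\le1$ be Lipschitz, and assume that $\mathcal A=\sum_lA_l\,\partial_l\psi$ satisfies $|\mathcal A\xi|\ge b|\xi|$ for all vectors $\xi$ on $\OO\cap\operatorname{supp}\chi$. Then every holomorphic $f\in H^6(\OO)$ satisfies
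\[
\|f\|_{H^6(\OO)}\le C\|\PP f\|_{H^5(\OO)}+C\|f\|_{H^6(\OO\cap\{\chi<1\})},
\]
where $C$ depends only on $b$ and on bounds for $\ell$, $\nabla\chi$, and the coefficients.
\end{Lemma}

\begin{proof}
The matrix $H=\chi(\mathcal A^*\mathcal A)^{-1}\mathcal A^*$ is bounded together with its gradient, and $H\mathcal A=\chi I$. Let $d=\ell-\psi$ and $w=(e^{Nd}-1)/N$, where $N\ge1$. Then $w$ vanishes on the boundary, $\partial_lw=-e^{Nd}\partial_l\psi$, and $w\le\min\{d,1/N\}e^{Nd}$. Since $\partial_l\bar f=0$, integration by parts gives
\[
\int_\OO w\,\bar f\cdot H\sum_lA_l\partial_lf=\int_\OO\chi e^{Nd}|f|^2-\int_\OO w\,\bar f\cdot\sum_l\partial_l(HA_l)f.
\]
Consequently,
\[
\int_\OO\chi e^{Nd}|f|^2\le C\int_\OO e^{Nd}\Bigl(d\,|\PP f|\,|f|+\frac1N|f|^2\Bigr).
\]
Add $\int_\OO(1-\chi)e^{Nd}|f|^2$ to both sides and fix a large $N$. We obtain
\begin{equation}\label{carl}
\|f\|_{L^2(\OO)}\le C\|d\,\PP f\|_{L^2(\OO)}+C\|f\|_{L^2(\OO\cap\{\chi<1\})}.
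\end{equation}
This is valid for all holomorphic $f\in L^2(\OO)$, as one sees by first replacing $\ell$ with a smaller number.

Since $d\le C\operatorname{dist}(\cdot,\partial\OO)$, the Cauchy estimates on a Whitney covering give $\|d\,\partial_lF\|_{L^2(\OO)}\le C\|F\|_{L^2(\OO)}$ for holomorphic $F$. Hence, for $1\le|\alpha|\le6$,
\[
\|d\,\PP\partial^\alpha f\|_{L^2(\OO)}\le C\|\PP f\|_{H^{|\alpha|-1}(\OO)}+C\|f\|_{H^{|\alpha|-1}(\OO)}.
\]
The lemma follows by applying \eqref{carl} to $\partial^\alpha f$ and using induction on $|\alpha|$.
\end{proof}

We use the Cauchy--Kovalevskaya theorem for \eqref{fast} in the following form. Consider holomorphic data on a ball of radius $\varrho$ in a complex hyperplane. Assume that they are bounded, that $(S,\e p)$ lies in a compact subset of $\mathcal V$, and that \eqref{det} at the unit conormal is bounded away from zero. There are $b_1,C>0$, depending only on these bounds, such that if the oscillation of the data is at most $b_1$, then the solution exists in the concentric ball of radius $b_1\varrho$ in $\CC^4$, and
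\begin{equation}\label{CK}
\sup|U|\le C\sup|\text{data}|.
\end{equation}
The constants do not depend on $\varrho$ because \eqref{fast} is invariant under dilations. The bound \eqref{CK} follows from the linear theorem, once the coefficients of \eqref{fast} are regarded as given functions.

The next lemma is a uniform version of the continuation theorems of \cite{Z,T}. We only use it for a fixed $\e$.

\begin{Lemma}\label{L5}
Let $U\in W^{1,\infty}(\OO)$ be a holomorphic solution of \eqref{fast} in a regular set $\OO=\{\psi<\ell\}$, with $(S,\e p)$ in a compact subset of $\mathcal V$. Assume that $U\in L^2(\{\psi<\ell'\})$ for all $\ell'<\ell$. Let $\Sigma\subset\partial\OO$ be a set on which \eqref{det}, evaluated at $n_\psi$, is bounded away from zero. Then $U$ has a square integrable holomorphic extension to a uniform neighborhood of $\Sigma$. If the same is true for $\partial\OO\setminus\Sigma$, then $U$ extends to a holomorphic function in $H^6(\{\psi<\ell'\})$ for some $\ell'>\ell$.
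\end{Lemma}

\begin{proof}
At a point of $\Sigma$, choose unitary coordinates $(w_1,w')$ centered at that point in which $\psi-\ell=|\nabla\psi(0)|\re w_1+O(|w|^2)$. For a large constant $C_1$ and all small $\varrho$, the ball
\[
\{w_1=-C_1\varrho^2,\ |w'|<\varrho\}
\]
lies in $\{\psi\le\ell-\varrho^2\}$. On it $U=U(0)+O(\varrho)$, so the hyperplane is noncharacteristic. The solution with these Cauchy data exists in a ball of radius $b_1\varrho$. Fix $\varrho$ so small that $C_1\varrho^2\le b_1\varrho/4$. Then this ball contains the cylinder given by $|\re w_1|<b_1\varrho/4$ and $|(\im w_1,w')|<b_1\varrho/4$. The part of $\OO$ in the cylinder is a subgraph, and thus connected, so the new solution agrees with $U$ there.

We have extended $U$ to balls of a fixed radius centered at the points of $\Sigma$. After the radius is halved, these extensions agree on overlaps. Indeed, if two of the smaller balls meet, then the intersection of the larger ones is convex and contains an open part of $\OO$. By \eqref{CK} and the mean value property, each extension is bounded by a constant times the $L^2$ norm of $U$ over the part of $\{\psi<\ell-\varrho^2/2\}$ within unit distance. Summing the squares over a maximal separated subset of $\Sigma$ gives the square integrability. The last assertion follows by the same gluing argument and the Cauchy estimates.
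\end{proof}

\section{The analytic case}\label{sec7}

In this section we prove Theorem~\ref{T3}. The constants may depend on $\sigma,A,M_0,\mathcal K$, and the auxiliary radii, but not on $\e$. The data are bounded in $X_\tau$, with $s=1$, for $\tau<\sigma/A$. By Remark~\ref{R1} and Theorem~\ref{T2}, there is $\delta_1>0$ such that, for small $\e$,
\begin{equation}\label{thin}
\|U(t)\|_{X_{\delta_1}}\le C,\qquad t\in[0,T_0].
\end{equation}
For a small $\beta>0$, we let $h$ be a smooth convex nondecreasing function on $[0,\infty)$ which is constant near $0$ and satisfies $h(x)=x$ for $x\ge\beta$. Then $x\le h(x)\le\max\{x,\beta\}$ and $0\le h'\le1$.

The complex domains used below are preserved when $y$ is multiplied by a number in $[0,1]$, and their sections at $y=0$ are products of a convex set with $\R^3$. Their intersections are therefore connected, and the various holomorphic extensions agree with each other.

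\subsection{The initial layer}

\begin{Lemma}\label{L6}
Let $\sigma_1<\sigma$. For small $\e$, the function $U(\e\theta,z)$ extends holomorphically to the set $\mathcal T=\{|\theta|+\phi_1(z)<\sigma_1\}$, and
\[
\|u\|_{H^6(\mathcal T)}\le C,\qquad\|S-S_0\|_{H^6(\mathcal T)}\le C\e.
\]
\end{Lemma}

\begin{proof}
Fix $\sigma_1<\ell_1<\ell_2<\sigma$. Apply the Cauchy--Kovalevskaya theorem on $\theta=0$, in balls of a small fixed radius. By \eqref{CK}, the Cauchy estimates, and $\partial_\theta S=-\e v\cdot\nabla S$, the asserted bounds hold in a set
\[
\mathcal N=\{|\theta|<\varrho,\ \phi_1<\ell_2\},
\]
where $\varrho$ does not depend on $\e$. By uniqueness, this solution extends the real one.

Choose $\lambda\in(1,2)$ and $\beta<\varrho/5$ with $\lambda\sigma_1+4\beta<\ell_1$, and set
\[
\psi=\lambda h(|\theta|)+h(\phi_1).
\]
The sets $\OO^\ell=\{\psi<\ell\}$ are uniformly regular for $4\beta\le\ell\le\ell_1$. Moreover, $\OO^{4\beta}\subset\mathcal N$ and $\mathcal T\subset\OO^{\ell_1}$. Where $|\theta|\ge\beta$, the covector $n_\psi=(\zeta_0,\zeta)$ satisfies
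\begin{equation}\label{nc1}
|\zeta_0|=\lambda>1,\qquad|c_0^2\,\zeta\cdot\zeta|\le1,
\end{equation}
by \eqref{eik}. Hence Lemma~\ref{L4} applies to the operators $\partial_\theta$ and $E_0\partial_\theta+L$, with a cutoff $\chi$ which vanishes for $|\theta|\le\beta$ and equals $1$ for $|\theta|\ge2\beta$.

Consider the set of $\ell\in[4\beta,\ell_1]$ for which $U$ extends to $\OO^\ell$ with
\begin{equation}\label{boot1}
\|u\|_{H^6(\OO^\ell)}\le K_0,\qquad\|S-S_0\|_{H^6(\OO^\ell)}\le\eta,
\end{equation}
where $K_0$ is large and $\eta$ is small. This set contains $4\beta$, and it is closed by Fatou's lemma. Assume \eqref{boot1}, and let $Q$ denote constants which depend on $K_0$. For small $\eta$ and $\e$, the values of $(S,\e p)$ stay in a compact neighborhood of $\mathcal K$ in $\mathcal V$. Apply Lemma~\ref{L4} successively to
\[
\partial_\theta(S-S_0)=-\e v\cdot\nabla S,\qquad E_0\partial_\theta u+Lu=(E_0-E)\partial_\theta u-\e Ev\cdot\nabla u.
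\]
We obtain $\|S-S_0\|_{H^6}\le\e Q$, and then $\|u\|_{H^6}\le C+\e Q$. For $K_0\ge4C$ and small $\e$, this improves \eqref{boot1} by a factor of two.

By \eqref{nc1}, the determinant \eqref{det} is bounded away from zero on $\partial\OO^\ell\cap\{|\theta|\ge\beta\}$ if $\eta$ and $\e$ are small. The rest of the boundary has a uniform neighborhood in $\mathcal N$. Thus Lemma~\ref{L5} extends $U$ past the level $\ell$, and \eqref{boot1} persists by continuity. It follows that \eqref{boot1} and its improvement hold for $\ell=\ell_1$.
\end{proof}

\subsection{Analyticity in the fast time}
Next we propagate the full radius in $\theta$. As in \cite{JKL1}, we give the spatial derivatives a small weight.

\begin{Lemma}\label{L7}
Let $\sigma_2<\sigma$. There are $\delta_2,T_1>0$ such that, for small $\e$ and $t\in[0,T_1]$, the function $U(t+\e\theta,z)$ extends holomorphically to $\{|\theta|<\sigma_2,\ |y|<\delta_2\}$. On this set it is bounded by $C$ in $H^6$, and $(S,\e p)$ lies in a fixed compact subset of $\mathcal V$.
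\end{Lemma}

\begin{proof}
Fix $\sigma_2<\tau_2<\tau_1<\sigma$. Let $\tau(t)=\tau_1e^{-Kt}$, with $K$ to be chosen, and let $T_1\le T_0$ be such that $\tau(T_1)\ge\tau_2$. For a small $\lambda>0$ and an integer $n\ge6$, set
\[
b_m=\frac{m!}{(m+1)^4\tau(t)^m},\qquad[f]_m=\max_{j+k=m}\lambda^j\|\nabla^jD^kf(t)\|,\qquad\tn f=\max_{m\le n}\frac{[f]_m}{b_m}.
\]
We prove $\tn U\le K_0$ on $[0,T_1]$ by a continuity argument. In this proof, $C$ is independent of $\lambda$ and $K_0$, while $Q$ may depend on them. Both are independent of $n$, $K$, and $\e$. Lemma~\ref{L6} with $\sigma_1>\tau_1$ and the Cauchy estimates give $\tn U\le C$ at $t=0$, for all small $\lambda$.

We need two product rules. First, let $f^{(i)}$ denote any $\lambda^j\nabla^jD^kf$ with $j+k=i$. For $i+2\le n$ we have $\|f^{(i)}\|_{L^\infty}\le Q\,i!(i+1)^{-2}\tau^{-i}\tn f$. Estimating the factor of lower order in $L^\infty$, we get
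\begin{equation}\label{P1}
\sum_{\substack{i+i'=m\\ i,i'\le n}}\binom mi\bigl\||f^{(i)}|\,|\tilde f^{(i')}|\bigr\|\le Qb_m\tn f\,\tn{\tilde f},\qquad m\le n+1.
\end{equation}
In particular, $\tn{f\tilde f}\le Q\tn f\,\tn{\tilde f}$. Second, let $G=G(x)$ be holomorphic in a strip of fixed width, with supremum $\|G\|_\infty$ there. Then $|\nabla^iG|\le C^ii!\|G\|_\infty$ on $\R^3$. Since $\binom mi\,i!\,b_{m-i}\le(i+1)^4\tau^ib_m$, we get, for small $\lambda$,
\begin{equation}\label{P2}
[Gf]_{m-l}\le C\|G\|_\infty\,b_m\max_{l\le i\le m}\frac{[f]_{i-l}}{b_i},\qquad l=0,1,2.
\end{equation}

Assume $\tn U\le K_0$ up to some time. At any such time $t$, let $S^\flat=S(t,\cdot)$, regarded as a function of $x$ only, and let $E^\flat=E(S^\flat,0)$ and $r^\flat=r(S^\flat,0)$. The function $W=\e^{-1}(S-S^\flat,\e p)$ satisfies $\tn W\le Q$. Indeed, the pure spatial derivatives of its first component vanish at time $t$, and $D$ applied to that component gives $-v\cdot\nabla S$. By \eqref{thin}, the Taylor coefficients $E_\alpha=\partial^\alpha E(S^\flat,0)/\alpha!$ are bounded by $C^{|\alpha|+1}$ in a fixed strip. Hence, for small $\e$, the rules \eqref{P1} and \eqref{P2} imply
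\begin{equation}\label{Eflat}
E=E^\flat+\e\tilde E,\qquad\tilde E=\sum_{|\alpha|\ge1}\e^{|\alpha|-1}E_\alpha W^\alpha,\qquad\tn{\tilde E}+\sum_l\tn{Ev_l}\le Q.
\end{equation}
We now estimate $\lambda^j\|\nabla^jD^kU\|$ for $j+k=m\le n$.

For $k=0$, the bound \eqref{thin} gives $Cb_m$ if $\lambda\sigma\le\delta_1/2$. For $k\ge1$, the entropy contributes at most $\e Qb_m$, by \eqref{fast} and \eqref{P1}.

Next, consider $u$ with $j,k\ge1$. We have
\[
E^\flat Du+Lu=\e F,\qquad F=(F_p,F_v)=-\tilde EDu-Ev\cdot\nabla u,
\]
with $[F]_{i-1}\le Qb_i$ for $1\le i\le n$. The curl of the velocity component reads
\[
D\curl v=(r^\flat)^{-1}(\e\curl F_v-\nabla r^\flat\times Dv).
\]
By the div-curl identity and \eqref{P2},
\[
\lambda^j\|\nabla^jD^ku\|\le\lambda\bigl([Lu]_{m-1}+[D\curl v]_{m-2}\bigr)\le(C\lambda K_0+\e Q)b_m.
\]

Finally, let $j=0$ and $m\ge1$. Since $D^{i-1}\partial_tE=D^i\tilde E$, the bounds \eqref{P1} and \eqref{Eflat} give $\|F_m\|\le Qb_{m+1}\le Qmb_m$. By \eqref{energy}, the function $Y=\|E^{1/2}D^mu\|/b_m$ satisfies $Y'\le m(Q-KY)$. For $K\ge Q$, this implies $Y\le\max\{Y(0),1\}\le C$.

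Altogether, $\tn U\le C+C\lambda K_0+\e Q$. We choose $K_0=8C$ and $\lambda\le1/(8C)$, then $K$, and then $\e_0$. This gives $\tn U\le K_0/2$ and closes the continuity argument. As $n$ is arbitrary, the Taylor series of $U(t+\e\theta,x+iy)$ in $(\theta,y)$ converges in $L^2(\R^3)$ for $|\theta|+|y|/\lambda<\tau_2$, with locally uniform bounds. The lemma follows from the Cauchy estimates if $\delta_2$ is small.
\end{proof}

\subsection{Recovering the spatial radius}

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix $\sigma'<\ell_1<\sigma_1<\sigma$, and apply Lemmas~\ref{L6} and~\ref{L7} with $\sigma_2=\sigma_1$. Choose $\lambda\in(1,2)$ and $\beta$ with $5A\beta<\delta_2$ and $\lambda\sigma'+4\beta<\ell_1$. Set
\[
\psi=h(|\theta|)+\lambda h(\phi_2)\ge|\theta|+\phi_1.
\]
Let $K\ge\sigma/\min\{1,T_1\}$ be a large constant. For $\ell\in[4\beta,\ell_1]$, define
\[
\OO_t=\{\psi<\ell-Kt\},\qquad\mathcal U^\ell=\{(t/\e+\theta,z):t\ge0,\ (\theta,z)\in\OO_t\}.
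\]
Only times $t\le\sigma/K\le T_1$ occur. Norms over $\OO_t$ always refer to the function $U(t+\e\theta,z)$. Consider the set of $\ell$ for which $U$, as a function of the fast time, extends holomorphically to $\mathcal U^\ell$ with
\begin{equation}\label{boot2}
\|u\|_{H^6(\OO_t)}\le K_0,\qquad\|S-S_0\|_{H^6(\OO_t)}\le\eta,\qquad0\le t\le(\ell-4\beta)/K.
\end{equation}
The sets $\OO_t$ in \eqref{boot2} are uniformly regular. For larger $t$, they lie in $\{\phi_2<4\beta\}$, where Lemma~\ref{L7} applies. If $K_0$ is large and $\e$ is small, our set contains $4\beta$ by Lemma~\ref{L6}. It is closed by Fatou's lemma. We show that it is open. Again, $Q$ denotes constants depending on $K_0$, but not on $K$.

\emph{Improvement of the bounds.} On holomorphic functions, $v\cdot\nabla$ acts as the real vector field $\re v\cdot\nabla_x+\im v\cdot\nabla_y$. If $K\ge Q$, then the boundary of $\OO_t$ recedes faster than this field. Thus the boundary terms have the favorable sign in the energy estimates for $\partial_t+v\cdot\nabla$. These estimates are justified by first decreasing $\ell$ slightly. We apply them in $H^6$ to
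\[
(\partial_t+v\cdot\nabla)(S-S_0)=-v\cdot\nabla S_0,
\]
and in $H^5$ to \eqref{vort}. Since $\OO_0\subset\mathcal T$, Lemma~\ref{L6} controls the initial values, and we get
\begin{equation}\label{slow}
\|S-S_0\|_{H^6(\OO_t)}\le(t+\e)Q,\qquad\|\omega\|_{H^5(\OO_t)}\le C+tQ.
\end{equation}

Let $\PP u=(E_0\partial_\theta u+Lu,\ \curl(r_0v))$. Where $\phi_2\ge\beta$, the covector $n_\psi=(\zeta_0,\zeta)$ satisfies
\begin{equation}\label{nc2}
|\zeta_0|\le1,\qquad|c_0^2\,\zeta\cdot\zeta|\ge\lambda^2>1,
\end{equation}
by \eqref{eik}. The symbol of $\PP$ is injective at such a covector. Indeed, the equations
\[
a_0\zeta_0p+\zeta\cdot v=0,\qquad r_0\zeta_0v+\zeta p=0,\qquad\zeta\times v=0
\]
give $(c_0^2\zeta\cdot\zeta-\zeta_0^2)p=0$. Hence $p=0$ and $\zeta\cdot v=0$, and then $(\zeta\cdot\zeta)v=-\zeta\times(\zeta\times v)=0$. The injectivity is uniform, since the coefficients and the covectors range over a compact set on which \eqref{nc2} holds. Now
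\[
\PP u=\bigl((E_0-E)\partial_\theta u-\e Ev\cdot\nabla u,\ \ \omega+\curl((r_0-\bar r)v)\bigr),
\]
and \eqref{slow} gives $\|\PP u\|_{H^5(\OO_t)}\le C+(t+\e)Q$. Use Lemma~\ref{L4} with a cutoff which vanishes for $\phi_2\le\beta$ and equals $1$ for $\phi_2\ge2\beta$. Lemma~\ref{L7} bounds $u$ where $\chi<1$, and so
\[
\|u\|_{H^6(\OO_t)}\le C+(t+\e)Q.
\]
Recall that $t\le\sigma/K$. Choose $K_0\ge4C$, a small $\eta$, a large $K$, and a small $\e_0$, in this order. Then \eqref{boot2} improves by a factor of two.

\emph{Continuation.} We have $\mathcal U^\ell=\{\Psi<\ell\}$, where
\[
\Psi=\tilde h(\theta)+\lambda h(\phi_2),\qquad\tilde h(\theta)=\min_{t\ge0}\bigl(h(|\theta-t/\e|)+Kt\bigr).
\]
The function $\tilde h$ is convex, and at each point it is touched from above by a translate of $h(|\cdot|)$ plus a constant. It is therefore $C^{1,1}$, and its gradient is that of $h(|\cdot|)$ at $\theta-t/\e$, for any minimizer $t$. If $t>0$, then stationarity in $t$ shows that $n_\Psi=(\zeta_0,\zeta)$ satisfies
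\begin{equation}\label{nc3}
\re\zeta_0=K\e.
\end{equation}
If $t=0$, then $\Psi$ and $\psi$ agree to first order. It follows that $\mathcal U^\ell$ is regular, with a constant depending on $\e$. By \eqref{boot2} and Lemma~\ref{L7}, we have $U\in W^{1,\infty}(\mathcal U^\ell)$. Also, $U\in L^2(\mathcal U^{\ell'})$ for $\ell'<\ell$, because finitely many translated sets $\OO_t$ cover $\mathcal U^{\ell'}$.

Consider a boundary point of $\mathcal U^\ell$ and a minimizer $t$. If $t=0$, then Lemma~\ref{L6} extends $U$ to a uniform neighborhood of the point. If $\phi_2\le4\beta$, then Lemma~\ref{L7} does so. At the remaining points, \eqref{boot2}, \eqref{nc2}, and \eqref{nc3} hold. In the notation of \eqref{det}, they imply
\[
\re\tilde\zeta_0\ge\e(K-Q)\ge\e,\qquad\Bigl|\tilde\zeta_0^{\,2}-\frac{\zeta\cdot\zeta}{ar}\Bigr|\ge\lambda^2-1-C\eta-\e Q\ge\frac{\lambda^2-1}2,
\]
with the constants chosen in the order above. By Lemma~\ref{L5}, the solution extends past the level $\ell$, and \eqref{boot2} persists by continuity.

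We conclude that \eqref{boot2} holds for $\ell=\ell_1$. For $t\le T:=\min\{\beta,\ell_1-4\beta\}/K$, the set $\OO_t$ contains $\{|\theta|<\beta\}\times\{\phi_2<\sigma'\}$. The mean value property in $\theta$ completes the proof.
\end{proof}

\section{The Mach limit}\label{sec8}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{T1}]
Since $c_-\le c\le c_+$ at all times, we have
\[
\|U_0\|_{G(\tau_0/c_+)}\le\|U_0\|_{X_{\tau_0}},\qquad\|U(t)\|_{X_{c_-\sigma}}\le\|U(t)\|_{G(\sigma)}.
\]
For $s>1$, Remark~\ref{R1} and Theorem~\ref{T2} thus give a uniform bound at the radius $\kappa\tau_0(c_-/c_+)e^{-Ct}$, for every $\kappa<1$. Hence $\delta_*\ge\tau_0c_-/c_+$.

Let $s=1$. Take $\tau$ as in \eqref{delta0}, and let $\underline c$ and $\overline c$ be the infimum and the supremum of $|c_0|$ over $|y|<\tau$. Theorem~\ref{T3} applies with $\phi_1=|y|/\overline c$, $\phi_2=|y|/\underline c$, and $\sigma=\tau/\overline c$. It gives $\delta_*\ge\tau\underline c/\overline c$, and so $\delta_*\ge\delta_0$.

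For small $\tau_0$, use instead the gauge \eqref{grauert}, with $\sigma=(1-C\tau_0^2)\tau_0/c_+$. If $C$ is large, then $\{\phi<\sigma\}$ is contained in the strip $|y|<\tau_0$, and it contains the strip $|y|<\tau_0c_-/c_+-C'\tau_0^3$. Theorem~\ref{T3} gives $\delta_*\ge\tau_0c_-/c_+-C'\tau_0^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
By interpolation, $S_0^\e\to S_0$ in $X_\tau$ for every $\tau<\tau_0$. The convergence is thus uniform on $\R^3$, and also on each strip in \eqref{delta0} when $s=1$. The constants in Theorems~\ref{T2} and~\ref{T3} are uniform in the data. Hence the preceding proof provides $\delta'>\delta$ and $T>0$ such that $U^\e$ is bounded in $L^\infty(0,T;X_{\delta'})$ for small $\e$.

Under our assumptions on the data, \cite[Theorem~1.4]{MS} states that solutions which are bounded in $C([0,T];H^3)$ converge to $U^{\rm inc}=(0,v^{\rm inc},S^{\rm inc})$ in $L^2(0,T;L^2_{\rm loc})$. By lower semicontinuity, $U^{\rm inc}\in L^\infty(0,T;X_{\delta'})$. For every $n$,
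\[
\|U^\e-U^{\rm inc}\|_{X_\delta(B)}\le C_n\|U^\e-U^{\rm inc}\|_{H^n(B)}+C(\delta/\delta')^n.
\]
The first term tends to zero in $L^q(0,T)$, by interpolation with the uniform $H^{n+1}$ bound. Let $\e\to0$ and then $n\to\infty$.
\end{proof}

\begin{Remark}[Global norms]\label{R3}
In \cite[Theorem~3.2]{JKL1} the convergence is stated in a norm over all of $\R^3$. This cannot hold for general data. Indeed, take $m=1$ in \eqref{energy}. Since $D(Ev_l)=\e\partial_tE\,v_l+EDv_l$, the function $Y=\|E^{1/2}Du\|$ satisfies $|Y'|\le C(Y+\e)$. By \eqref{fast},
\[
\|Lu^\e(t)\|\ge C^{-1}\|Lu^\e_0\|-C\e,\qquad t\in[0,T_0].
\]
The limit satisfies $Lu=0$. Therefore the convergence of $\nabla u^\e$ in $L^2((0,T)\times\R^3)$ forces $\nabla p_0^\e$ and $\dive v_0^\e$ to tend to zero in $L^2$.
\end{Remark}

\section{Optimality of the radius}\label{sec9}

\subsection{Refraction of a wave packet}
We use the Gaussian beams of Ralston \cite{R}; see also \cite{MZ}. Let $(x(\theta),\xi(\theta))$, $0\le\theta\le\Theta$, be a trajectory of the Hamiltonian $c_0(x)|\xi|$. There exist a smooth phase $\varphi$ and a smooth amplitude $\mathfrak a$, supported in $|x-x(\theta)|\le1$, with the following properties. On the curve $x=x(\theta)$, the phase is real, $\nabla\varphi=\xi(\theta)$, and $\mathfrak a\ne0$. Moreover, $\im\varphi\ge|x-x(\theta)|^2/C$, and $\Phi_N=N^{-1/4}\mathfrak a\,e^{iN\varphi}$ satisfies
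\[
\|a_0\partial_\theta^2\Phi_N-\dive(r_0^{-1}\nabla\Phi_N)\|\le CN^{-1/2},\qquad0\le\theta\le\Theta.
\]
Set $\tilde w_N=(\partial_\theta\Phi_N,-r_0^{-1}\nabla\Phi_N)$ and $w_N=\re\tilde w_N$. A direct computation gives $\|(\nabla-iN\xi(\theta))\tilde w_N\|\le CN^{1/2}$. Hence, for each $\varrho>0$, the Fourier transform of $w_N(\theta)$ has $L^2$ norm $O(N^{-1/2})$ outside the balls of radius $\varrho N$ centered at $\pm N\xi(\theta)$. Also, $\tilde w_N$ and its conjugate are asymptotically orthogonal. For large $N$ we thus have
\begin{equation}\label{beam}
C^{-1}\le\|w_N\|\le C,\qquad\|\nabla_{\theta,x}w_N\|\le CN,\qquad\|E_0\partial_\theta w_N+Lw_N\|\le CN^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T5}]
Choose $\lambda>1$ and points $x_1\ne x_2$ such that
\[
\frac{c_0(x_1)}{c_0(x_2)}>\xi_*:=\frac{\lambda^4\tau_0}\delta.
\]
The metric $c_0^{-2}dx^2$ is complete, so a geodesic joins $x_1$ to $x_2$. It lifts to a trajectory with $x(0)=x_1$ and $|\xi(0)|=1$. Since $c_0(x)|\xi|$ is conserved, there is a compact interval $I\subset(0,\Theta]$ of positive length on which $|\xi(\theta)|>\xi_*$.

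Take $R$ so large that the ball $\{|x|<R\}$ contains the supports of the beams, and let $B=\{|x|<2R\}$. For $m\ge1$ there are cutoffs $0\le\chi_m\le1$, supported in $B$ and equal to $1$ for $|x|\le R$, with $|\nabla^i\chi_m|\le(C_0m/R)^i$ for $i\le m$; see \cite[Section~1.4]{H}. Here $C_0$ is absolute, and we increase $R$ so that $e^{C_0\delta/R}\le\lambda$. The Leibniz rule and $\binom mi(m-i)!^s\le m!^s/i!$ give
\begin{equation}\label{cut}
\|\nabla^m(\chi_mf)\|\le m!^s(\lambda/\delta)^m\|f\|_{X_\delta(B)}.
\end{equation}

Let $\mathcal F_n$ be the set of $u_0$ in the closed unit ball of $X_{\tau_0}$ such that
\[
\int_0^{T_0/n}\|u^\e(t)\|_{X_\delta(B)}\,dt\le n\qquad\text{for all }\e\le1/n.
\]
It is closed, by the continuous dependence in $L^2$ for a fixed $\e$, the lower semicontinuity of the norm, and Fatou's lemma. It suffices to prove that $\mathcal F_n$ has empty interior. Suppose that it contains a ball of $X_{\tau_0}$ centered at $u_0$.

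Let $W(x)=\sup_{m\ge0}x^m/m!^s$, so that $\log W(x)\sim sx^{1/s}$ as $x\to\infty$. Let $f_N$ be the projection of $w_N(0)$ onto the frequencies $|\xi|\le\lambda N$. Then
\[
\|f_N-w_N(0)\|\le CN^{-1/2},\qquad\|f_N\|_{X_{\tau_0}}\le CW(\lambda^2\tau_0N).
\]
Thus $u_0'=u_0+\alpha_Nf_N\in\mathcal F_n$, where $\alpha_N=\alpha/W(\lambda^2\tau_0N)$ and $\alpha>0$ is small and fixed. Take $\e=N^{-2}$. Let $U$ and $U'$ be the solutions with the data $(u_0,S_0)$ and $(u_0',S_0)$, and put
\[
(w,\varsigma)(\theta)=\alpha_N^{-1}(U'-U)(\e\theta),\qquad E'=E(S',\e p').
\]
Subtracting the equations and using \eqref{H5}, we get the pointwise bounds
\[
|E'(\partial_\theta w+\e v'\cdot\nabla w)+Lw|\le C(|\varsigma|+\e|w|),\qquad|\partial_\theta\varsigma+\e v'\cdot\nabla\varsigma|\le C\e|w|.
\]
For $\theta\le\Theta$ we have $\|E'-E_0\|_{L^\infty}\le C\e$. By \eqref{beam},
\[
\|E'(\partial_\theta w_N+\e v'\cdot\nabla w_N)+Lw_N\|\le C(N^{-1/2}+\e N).
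\]
The $L^2$ energy estimate for $(w-w_N,\varsigma)$ then gives $\|w-w_N\|\le CN^{-1/2}$ on $[0,\Theta]$.

Since $\chi_mw_N=w_N$, the same bound holds for $\chi_mw-w_N$, uniformly in $m$. Hence, for $\theta\in I$ and large $N$, the part of $\chi_mw$ at the frequencies $|\xi|\ge\xi_*N$ has $L^2$ norm at least $1/C$. Thus $\|\nabla^m(\chi_mw)\|\ge(\xi_*N)^m/C$ for all $m$, and \eqref{cut} yields
\[
\|w(\theta)\|_{X_\delta(B)}\ge W(\lambda^3\tau_0N)/C,\qquad\theta\in I.
\]
For large $N$ we have $\e I\subset[0,T_0/n]$. As both data lie in $\mathcal F_n$, we conclude that
\[
2n\ge\frac{\alpha|I|}{CN^2}\,\frac{W(\lambda^3\tau_0N)}{W(\lambda^2\tau_0N)}.
\]
The right side tends to infinity, which is a contradiction.
\end{proof}

By Baire's theorem, Theorem~\ref{T5} implies $\delta_*\le\tau_0c_-/c_+$ for all $s\ge1$. This completes the proof of parts (i) and (ii) of Theorem~\ref{T1}.

\subsection{The additional loss in the analytic class}

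\begin{proof}[Proof of Theorem~\ref{T1}(iii)]
Here $c_0=c_-\exp(\eta e^{-|x|^2/b^2})$. Let $\tau_1>\tau_0$, and take
\[
p_0=(\tau_1^2+|x|^2)^{-1},\qquad v_0=0.
\]
Since $\hat p_0$ is a multiple of $e^{-\tau_1|\xi|}/|\xi|$, we have $p_0\in X_{\tau_0}$. Let $0<\delta<\delta_*$. On bounded intervals of the fast time, $E_0\partial_\theta u^\e+Lu^\e=O(\e)$ in $L^2$. As $a_0$ is constant, it follows that $p^\e(\e\theta)$ converges in $L^2$ to
\[
p(\theta)=\cos(\theta\sqrt H)p_0,\qquad H=-\dive(c_0^2\nabla).
\]
By lower semicontinuity, $p(\theta)$ is bounded in $X_\delta$ for all $\theta\ge0$.

The operator $H$ has no radial eigenfunction. Indeed, zero is clearly not an eigenvalue. If $Hf=k^2f$ with $k>0$ and $f$ radial, then $|x|c_0f$ solves a one-dimensional Schr\"odinger equation with an integrable potential and the energy $k^2/c_-^2$, which has no nontrivial $L^2$ solution.

Fix an integer $k\ge1$. The operator $(H^k-(-c_-^2\Delta)^k)(1+H)^{-k-1}$ is compact. The RAGE theorem \cite[Theorem~XI.115]{RS} states that the image under a compact operator of a unitary orbit in the continuous subspace tends to zero in the mean square in time. Hence the time averages of $\|(H^k-(-c_-^2\Delta)^k)p(\theta)\|^2$ tend to zero. By the spectral theorem, those of $\|H^kp(\theta)\|^2$ tend to $\frac12\|H^kp_0\|^2$. Therefore
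\[
\|H^kp_0\|\le\sqrt2\,c_-^{2k}\sup_{\theta\ge0}\|\nabla^{2k}p(\theta)\|\le C(2k)!\,(c_-/\delta)^{2k}.
\]
Since $|f(0)|\le C(\|f\|+\|Hf\|)$, the series
\begin{equation}\label{series}
\sum_{k=0}^\infty\frac{(H^kp_0)(0)}{(2k)!}\,\theta^{2k}
\end{equation}
has radius of convergence at least $\delta/c_-$.

To bound this radius from above, write radial functions as even power series in $y$, where $|x|=iy$. Then $c_0$, $p_0$, and $H$ become
\[
\tilde c=c_-\exp(\eta e^{y^2/b^2}),\qquad\tilde p=(\tau_1^2-y^2)^{-1},\qquad H=(\tilde c\,\partial_y)^2+\Bigl(\tilde c\,\tilde c'+\frac{2\tilde c^2}y\Bigr)\partial_y.
\]
The series $\tilde c$ and $\tilde p$ have nonnegative coefficients, and both summands of $H$ preserve the cone of even series with nonnegative coefficients. Consequently,
\[
(H^kp_0)(0)\ge\bigl((\tilde c\,\partial_y)^{2k}\tilde p\bigr)(0)=F^{(2k)}(0)\ge0,
\]
where $F(\theta)=\tilde p(Y(\theta))$, $Y'=\tilde c(Y)$, and $Y(0)=0$. The function $F$ is even and real-analytic for $|\theta|<\theta_1=\int_0^{\tau_1}dy/\tilde c(y)$, and it blows up at $\theta_1$. So the radius of convergence of \eqref{series} is at most $\theta_1$, and $\delta\le c_-\theta_1$. Letting $\delta\to\delta_*$ and $\tau_1\to\tau_0$, we obtain \eqref{example}.
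\end{proof}

\end{document}
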